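\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\vec#1{{\bf #1}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bG{{\bf G}}
\def\bL{{\bf L}}
\def\bR{{\bf R}}
\def\bT{{\bf T}}
\def\bW{{\bf W}}
\def\bw{{\bf w}}
\def\Tr#1{\mbox{Tr}\left\{ #1 \right\}}

\begin{document}

\title{Capacity and Rank-One Updates:
An elementary proof of the moment generating function formula
for fully correlated MIMO channels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Simon, Moustakas and Marinelli expressed the moment generating
function of the mutual information of a Rayleigh MIMO channel,
correlated at both ends, as a single determinant. The existing
proofs rest on the characters of the unitary group or on
hypergeometric functions of two matrix arguments. We give a short
proof that needs only calculus and elementary operations on
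determinants. The mutual information is written in terms of a
matrix that starts at the inverse of one correlation matrix and
receives an isotropic rank-one update from each antenna of the
other array. Averaging over one update creates one column of the
final determinant. The argument covers all antenna numbers and all
complex values of the transform variable at once, with no series
expansion and no passage to the limit from a square channel. The
ergodic capacity and the semicorrelated case follow in a few lines.
\end{abstract}

\begin{IEEEkeywords}
MIMO, Mutual Information, Correlated Fading, Wishart Matrices,
Rank-One Updates, Interlacing.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{T}{he} rate that a fading multi-antenna link can
support \cite{Foschini,Telatar} is governed by the distribution of
its mutual information. For large multiple-input-multiple-output
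(MIMO) systems this distribution is well described by its
asymptotic mean and variance, see for example \cite{MSS}. For
arrays of a given size one would like to know its moment generating
function exactly, since this determines both the ergodic capacity
and the outage probability. When only one of the arrays is
correlated, the channel eigenvalues have a determinantal joint
density, and the generating function is found by integrating
against it \cite{CWZ,SRS}.

With correlations at both ends no comparable form of the density is
available. Nevertheless, Simon, Moustakas and Marinelli \cite{SMM}
(see also \cite{SM}) showed that the generating function is still a
determinant. This is the main result of \cite{SMM}, and it is
Theorem \ref{thm:main} below. Their proof expands a double unitary
integral in characters, integrates the resulting series repeatedly
by parts and resums it with the help of a cutoff. Unequal arrays
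are then reached by sending some of the parameters to infinity. The
character method was developed further in \cite{Forrester,GTP} and
is reviewed in \cite{Moustakas}. Other derivations are due to
Kiessling \cite{Kiessling}, who also passes through the square
case, and to Shin, Win, Lee and Chiani \cite{SWLC}, who treat
unequal arrays directly. The latter start from Khatri's density of
a Gaussian quadratic form, average over the unitary group, and
invoke determinant formulas for hypergeometric functions of two
matrix arguments before integrating over the eigenvalues. Here the
representation theory is carried by the quoted formulas.

In this paper we prove the theorem without any of these tools. The
eigenvalues of $\bG\bG^\dagger$, for a channel
$\bG=\bT^{1/2}\bW\bR^{1/2}$ with $\bW$ i.i.d.\ Gaussian, are hard
to describe, but we do not need them. Indeed,
\begin{equation}\label{eq:idea}
 \det(\vec I+\bG\bG^\dagger)
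 =\det\bT\,\det\left(\bT^{-1}+\bW\bR\bW^\dagger\right).
\end{equation}
On the right, $\bT$ enters the random matrix only as a starting
point, to which $\bW\bR\bW^\dagger$ adds independent isotropic
rank-one terms. We average over these terms one at a time. The
whole proof consists of one change of variables, which evaluates a
single such average, and one round of column operations.

The single average is known in random matrix theory. The change of
variables behind it is of the type introduced by Dixon and Anderson
\cite{Dixon,Anderson} and applied to rank-one perturbations by
Forrester and Rains \cite{FR}. The resulting eigenvalue law can be
found in \cite{Defosseux,FN,DW}. Closest to our use of it is
Kuijlaars \cite[Prop.~5.1]{Kuijlaars}, who showed that a Gaussian
rank-one update acts on a polynomial ensemble by convolution with
an exponential. Our Lemma \ref{lem:update} is the same fact, stated
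for test functions instead of densities. Recursions of rank-one
updates started from the zero matrix appear in \cite{Kuijlaars} and
\cite[App.~A]{FIL}, while sums with a Wishart matrix and
determinants of successive derivatives are studied by means of
spherical functions in \cite{KR}. What is new here, to our
knowledge, is the use of (\ref{eq:idea}) to bring the fully
correlated channel within reach of this lemma, and the recursion
(\ref{eq:recursion}) that then builds the determinant of
\cite{SMM}. We prove the lemma in full, so that no step depends on
any of the works cited.

\subsection{Outline}

Section \ref{sec:def} fixes the notation and the channel model.
Section \ref{sec:tools} states the averaging lemma, whose proof is
in Appendix \ref{app:update}, together with two scalar identities.
In Section \ref{sec:mgf} we derive the moment generating function
in three steps. Section \ref{sec:ergodic} deduces the ergodic
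capacity and checks the formula in a small case.

\section{Definitions}
\label{sec:def}

\subsection{Notation}

\subsubsection{Vectors/Matrices}
Matrices and vectors are set in bold, and $\dagger$ is the
conjugate transpose. A random vector or matrix is {\em standard
Gaussian} if its entries are independent, each with density
$\pi^{-1}e^{-|w|^2}$ on $\mathbb C$. Its law is then unchanged under
multiplication by a fixed unitary matrix. Complex powers are taken
of positive numbers only, with the real logarithm. Empty products
equal one.

\subsubsection{Antenna Numbers}
The larger array has $M$ antennas and the smaller one has
$N\leq M$.

\subsubsection{Determinants}
Inside a determinant, $i$ labels the rows and $j$ the columns. The
Vandermonde determinant is
$\Delta(\vec x)=\det(x_i^{j-1})=\prod_{i>j}(x_i-x_j)$. For an
$M\times M$ positive definite matrix $\bA$ with distinct
eigenvalues $a_1,\ldots,a_M$, and functions $f_1,\ldots,f_M$ on
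$(0,\infty)$, we put
\begin{equation}\label{eq:D_def}
 D_{\bA}(f_1,\ldots,f_M)=\frac{\det\left(f_j(a_i)\right)}{\Delta(\vec a)} .
\end{equation}
This ratio does not depend on how the eigenvalues are ordered. It
is multilinear and alternating in the $f_j$, which we call its
columns.

\subsection{System Model}

We consider a narrow band link with white Gaussian input and noise,
both of unit variance, whose channel is known to the receiver. Let
$\bG$ be the channel matrix or its conjugate transpose, chosen so
that $\bG$ is $M\times N$. With either choice the mutual
information, in nats, is
\begin{equation}
 I=\log\det(\vec I_N+\bG^\dagger\bG)=\log\det(\vec I_M+\bG\bG^\dagger),
\end{equation}
and our aim is to compute
\begin{equation}
 g(z)=E\left[e^{zI}\right],\qquad z\in\mathbb C .
\end{equation}

The fully correlated channel has a density proportional to
$\exp[-\Tr{\bG^\dagger\bT^{-1}\bG\bR^{-1}}]$, where $\bT$ and $\bR$
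are the positive definite correlation matrices of the larger and
the smaller array. Equivalently, $\bG=\bT^{1/2}\bW\bR^{1/2}$ with
$\bW$ standard Gaussian. As in \cite{SMM}, we write
$t_1,\ldots,t_M$ for the eigenvalues of $\bT^{-1}$ and
$r_1,\ldots,r_N$ for those of $\bR^{-1}$. Neither $I$ nor the law
of $\bW$ is affected by unitary factors on the left or right, so we
take $\bT$ and $\bR$ to be diagonal. Thus
$G_{ij}=W_{ij}/\sqrt{t_ir_j}$.

Since $1\leq e^I\leq(1+\Tr{\bG\bG^\dagger})^M$, we have
\begin{equation}\label{eq:bound}
 \left|e^{zI}\right|\leq
 \Big(1+\sum_{i,j}\frac{|W_{ij}|^2}{t_ir_j}\Big)^{M|z|},
\end{equation}
and the right side has finite expectation. We may therefore average
over the columns of $\bW$ one after another. By dominated
convergence, (\ref{eq:bound}) also shows that $g$ is entire in $z$
and jointly continuous in $z$ and the positive parameters
$t_i,r_j$.

\section{Useful Results on Rank-One Updates}
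\label{sec:tools}

\subsubsection{Exponential Shifts}
Call $f:(0,\infty)\rightarrow\mathbb C$ {\em admissible} if it is
continuous and grows at most polynomially at infinity. For $r>0$
define
\begin{equation}\label{eq:K_def}
 K_rf(x)=\int_0^\infty re^{-ru}f(x+u)\,du
        =re^{rx}\int_x^\infty e^{-ry}f(y)\,dy ,
\end{equation}
which is again admissible. We will need two identities:
\begin{align}
 K_rf'&=rK_rf-rf, \label{eq:parts}\\
 K_rK_sf&=\frac{r}{r-s}\,K_sf-\frac{s}{r-s}\,K_rf
 \qquad(r\neq s). \label{eq:resolvent}
\end{align}
The first is an integration by parts, valid when $f$ and $f'$ are
admissible. The second holds because the convolution of the
densities $re^{-ru}$ and $se^{-su}$ on $u>0$ is
$rs(e^{-su}-e^{-ru})/(r-s)$.

\subsubsection{Average over One Update}
If $w$ is a standard Gaussian scalar, then $|w|^2/r$ has density
$re^{-ru}$, so that $E[f(a+|w|^2/r)]=K_rf(a)$. The next lemma says
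that for matrices the same rule holds in each column of
(\ref{eq:D_def}). It is proved in Appendix \ref{app:update}.

\begin{lemma}[Rank-One Average]\label{lem:update}
Let $\bA$ be an $M\times M$ positive definite matrix with distinct
eigenvalues, let $\bw\in\mathbb C^M$ be standard Gaussian and let
$r>0$. Then $\bB=\bA+\bw\bw^\dagger/r$ almost surely has distinct
eigenvalues, and for admissible $f_1,\ldots,f_M$
\begin{equation}\label{eq:update}
 E\left[D_{\bB}(f_1,\ldots,f_M)\right]=D_{\bA}(K_rf_1,\ldots,K_rf_M).
\end{equation}
\end{lemma}

\section{Moment Generating Function for Correlated Channels}
\label{sec:mgf}

\subsection{Case of fully correlated $\bG$}

Fix $z\in\mathbb C$, and suppose that the $t_i$ are distinct and
that the $r_j$ are distinct.

{\bf Step 1: Reduction to rank-one updates}. Let
$\bw_1,\ldots,\bw_N$ be the columns of $\bW$ and set
\begin{equation}
 \bA_n=\bT^{-1}+\sum_{j=n+1}^N\frac{\bw_j\bw_j^\dagger}{r_j},
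 \qquad n=0,\ldots,N .
\end{equation}
Then $\bA_N=\bT^{-1}$ and
$\bA_{n-1}=\bA_n+\bw_n\bw_n^\dagger/r_n$, with $\bw_n$ independent
of $\bA_n$. By Lemma \ref{lem:update}, each $\bA_n$ almost surely
has distinct eigenvalues. Since
$\vec I_M+\bG\bG^\dagger=\bT^{1/2}\bA_0\bT^{1/2}$,
\begin{equation}\label{eq:g_A0}
 g(z)=E\left[(\det\bA_0)^z\right]\prod_{i=1}^Mt_i^{-z}.
\end{equation}

To put $(\det\bA_0)^z$ in the form (\ref{eq:D_def}), let
$\phi(x)=x^{z+M-1}$. Its derivatives are
\begin{equation}\label{eq:phi_der}
 \phi^{(M-j)}(x)=c_{M-j}\,x^z\,x^{j-1},
 \qquad c_k=\prod_{l=1}^k(M+z-l),
\end{equation}
for $j=1,\ldots,M$. We abbreviate
\begin{equation}\label{eq:C_def}
 C_m=\prod_{k=0}^{m-1}c_k=\prod_{l=1}^{m-1}(M+z-l)^{m-l}
\end{equation}
and define, for $n=0,\ldots,N$,
\begin{equation}\label{eq:H_def}
 H_n=D_{\bA_n}\big(\,\underbrace{K_{r_1}\phi,\ldots,K_{r_n}\phi}_{n},\;
 \underbrace{\phi^{(M-n-1)},\ldots,\phi',\phi}_{M-n}\,\big).
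\end{equation}
For $n=0$, taking the factors $c_{M-j}$ out of the columns and the
$z$th powers out of the rows leaves a Vandermonde determinant.
Hence
\begin{equation}\label{eq:H0}
 H_0=C_M(\det\bA_0)^z .
\end{equation}

{\bf Step 2: Averaging over one antenna}. We claim that, for
$n=1,\ldots,N$,
\begin{equation}\label{eq:recursion}
 E_{\bw_n}\left[H_{n-1}\right]=\frac{r_n^{M-1}}{\prod_{j<n}(r_n-r_j)}\,H_n ,
\end{equation}
where the average is over $\bw_n$ alone. Write $r=r_n$ and
$m=M-n\geq0$. By Lemma \ref{lem:update} the left side equals
\begin{equation}
 D_{\bA_n}\big(K_rK_{r_1}\phi,\ldots,K_rK_{r_{n-1}}\phi,\;
 K_r\phi^{(m)},\ldots,K_r\phi',K_r\phi\big).
\end{equation}
To each column $j<n$ add $r_j/(r-r_j)$ times the last column. By
(\ref{eq:resolvent}) it becomes $\frac{r}{r-r_j}K_{r_j}\phi$. Next,
for $k=m,\ldots,1$ in this order, subtract from the column
$K_r\phi^{(k)}$ its right neighbor multiplied by $r$. By
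(\ref{eq:parts}) it becomes $-r\phi^{(k-1)}$. We are left with
\begin{equation}
 D_{\bA_n}\Big(\frac{r}{r-r_1}K_{r_1}\phi,\ldots,
 \frac{r}{r-r_{n-1}}K_{r_{n-1}}\phi,\;
 -r\phi^{(m-1)},\ldots,-r\phi,\;K_r\phi\Big).
\end{equation}
Moving the last column to position $n$ takes $m$ transpositions,
which cancel the $m$ minus signs. There are $n-1+m=M-1$ factors of
$r$, and (\ref{eq:recursion}) follows.

{\bf Step 3: Evaluation at $\bT^{-1}$}. We average (\ref{eq:H0})
over $\bw_1$, then $\bw_2$, and so on up to $\bw_N$. By
(\ref{eq:recursion}),
\begin{equation}\label{eq:iterated}
 C_M\,E\left[(\det\bA_0)^z\right]
 =\frac{\prod_{j=1}^Nr_j^{M-1}}{\Delta(\vec r)}\,H_N ,
\end{equation}
where $H_N$ is evaluated at the eigenvalues $t_i$ of $\bA_N$. We
absorb $r_j^{M-1}$ into column $j$, for each $j\leq N$. The
substitution $u=t_i\lambda$ in (\ref{eq:K_def}) gives
$r_j^{M-1}K_{r_j}\phi(t_i)=t_i^z\,F(t_ir_j,z)$, where
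\begin{equation}\label{eq:F_def}
 F(x,z)=x^M\int_0^\infty e^{-x\lambda}(1+\lambda)^{z+M-1}d\lambda
       =x^{-z}e^x\,\Gamma(z+M,x)
\end{equation}
and $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function.
By (\ref{eq:phi_der}), a column $j>N$ has entries
$c_{M-j}\,t_i^z\,t_i^{j-1}$, and the constants of these columns
multiply to $C_{M-N}$. The factor $t_i^z$ common to row $i$ cancels
against (\ref{eq:g_A0}). Therefore
\begin{equation}\label{eq:L_def}
 C_M\,g(z)=C_{M-N}\,\frac{\det\bL}{\Delta(\vec t)\Delta(\vec r)},
 \qquad
 L_{ij}=\begin{cases}F(t_ir_j,z)&j\leq N,\\ t_i^{j-1}&j>N.\end{cases}
\end{equation}
Inserting (\ref{eq:C_def}), we have proved the formula of
\cite{SMM}.

\begin{theorem}[Simon, Moustakas and Marinelli]\label{thm:main}
For all $M\geq N\geq1$, all positive definite $\bT$ and $\bR$, and
all $z\in\mathbb C$,
\begin{equation}\label{eq:main}
 g(z)=\frac{\prod_{j=1}^{M-N-1}(M+z-j)^{M-N-j}}
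           {\prod_{i=2}^{M}(z+i-1)^{i-1}}\;
      \frac{\det\bL}{\Delta(\vec t)\Delta(\vec r)},
\end{equation}
where the $M\times M$ matrix $\bL$ is given by (\ref{eq:F_def}) and
(\ref{eq:L_def}). Where a denominator vanishes, the right side is
understood as its limit.
\end{theorem}

The limits in the last sentence exist and equal $g(z)$ by the
continuity noted after (\ref{eq:bound}).

\subsection{Case of repeated eigenvalues and semicorrelated $\bG$}

If the column operations are omitted, the argument gives a formula
that needs no limit when eigenvalues of $\bR$ coincide. We have
$(\det\bA_0)^z=D_{\bA_0}(x^z,x^{z+1},\ldots,x^{z+M-1})$, and $N$
applications of Lemma \ref{lem:update} act on every column by
$K_{r_N}\cdots K_{r_1}$. This operator sends $f(x)$ to $E[f(x+S)]$,
where $S$ is a sum of independent exponential variables with rates
$r_1,\ldots,r_N$. For distinct $t_i$, (\ref{eq:g_A0}) thus becomes
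\begin{equation}\label{eq:scalar}
 g(z)=\frac{1}{\Delta(\vec t)}
 \det\Big(E\left[(1+S/t_i)^z\,(t_i+S)^{j-1}\right]\Big).
\end{equation}
Neither the distinctness of the $r_j$ nor the inequality $N\leq M$
was used here. For $\bR=\vec I_N$ the density of $S$ is
$s^{N-1}e^{-s}/(N-1)!$, and (\ref{eq:scalar}) is the generating
function of the semicorrelated channel of \cite{CWZ,SRS}, whichever
array is the larger.

\section{Ergodic Capacity}
\label{sec:ergodic}

Let the $t_i$ be distinct, and likewise the $r_j$. Since $g(0)=1$,
the matrix $\bL$ is invertible at $z=0$, and $E[I]=g'(0)$ is the
logarithmic derivative of (\ref{eq:main}) there. Differentiating
$\det\bL$ column by column, we recover the expression of
\cite{SMM},
\begin{equation}
 E[I]=\sum_{j=1}^N\frac{\det\tilde{\bL}_j}{\det\bL}
 +\sum_{j=1}^{M-N-1}\frac{j}{N+j}-(M-1).
\end{equation}
Here $\bL$ is taken at $z=0$, and $\tilde{\bL}_j$ differs from it
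only in column $j$, whose entries are
\begin{equation}
 \frac{\partial F}{\partial z}(x,0)
 =x^M\int_0^\infty e^{-x\lambda}(1+\lambda)^{M-1}\log(1+\lambda)\,d\lambda,
 \qquad x=t_ir_j .
\end{equation}

\subsection{Example}

To check the signs and constants in (\ref{eq:main}), take $M=2$,
$N=1$ and $z=1$. Then $F(x,1)=x+2+2/x$, and
\begin{equation}
 g(1)=\frac{t_2F(t_1r_1,1)-t_1F(t_2r_1,1)}{2(t_2-t_1)}
     =1+\frac{1}{t_1r_1}+\frac{1}{t_2r_1},
\end{equation}
which is indeed the mean of $e^I=1+|G_{11}|^2+|G_{21}|^2$.

\section{Conclusion}

We have proved the determinant formula for the moment generating
function of the fully correlated Rayleigh channel by elementary
means. Once $\bT^{-1}$ is viewed as the starting point of a
sequence of rank-one updates, each part of the formula has a simple
source. The factor $\Delta(\vec t)$ is the denominator of
(\ref{eq:D_def}) at that starting point. Each antenna of the
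smaller array contributes one column of incomplete gamma functions
and its share of $\Delta(\vec r)$. The $M-N$ monomial columns are
the derivatives of $x^{z+M-1}$ that remain after the last update,
and the rational prefactor collects the constants of the
derivatives that were used up.

\appendices

\section{Proof of Lemma \ref{lem:update}}
\label{app:update}

\begin{IEEEproof}
By the unitary invariance of $\bw$ we may take $\bA$ diagonal, with
entries $0<a_1<\cdots<a_M$. Put $a_{M+1}=\infty$. The variables
$u_i=|w_i|^2/r$ are independent, with density $re^{-ru}$ on $u>0$.
Let $P(x)=\prod_k(x-a_k)$ and $Q(x)=\prod_k(x-b_k)$ be the
characteristic polynomials of $\bA$ and $\bB$, with
$b_1\leq\cdots\leq b_M$. The identity
$\det(\vec I-\vec v\bw^\dagger)=1-\bw^\dagger\vec v$ gives
\begin{equation}\label{eq:secular}
 \frac{Q(x)}{P(x)}=1-\sum_{i=1}^M\frac{u_i}{x-a_i}.
\end{equation}
We will change variables from $\vec u$ to $\vec b$.

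On $(a_i,a_{i+1})$ the right side of (\ref{eq:secular}) runs from
$-\infty$ to $+\infty$, or to $1$ if $i=M$. Each of these $M$
intervals therefore contains exactly one zero of $Q$. In
particular the $b_i$ are distinct, and $\vec b$ lies in the box
$\Omega=\prod_{i=1}^M(a_i,a_{i+1})$. Taking residues in
(\ref{eq:secular}), we recover $\vec u$ from $\vec b$:
\begin{equation}\label{eq:residue}
 u_i=-\frac{Q(a_i)}{P'(a_i)}
    =(b_i-a_i)\prod_{k\neq i}\frac{a_i-b_k}{a_i-a_k}.
\end{equation}
Conversely, for any $\vec b\in\Omega$ the numbers
(\ref{eq:residue}) are positive, and with them (\ref{eq:secular})
is the partial fraction expansion of $Q/P$. Thus
(\ref{eq:residue}) is a smooth bijection from $\Omega$ onto
$(0,\infty)^M$.

Its partial derivatives are
$\partial u_i/\partial b_j=Q_j(a_i)/P'(a_i)$, where
$Q_j(x)=\prod_{k\neq j}(x-b_k)$. As the $Q_j$ have degree $M-1$, we
have $\det(Q_j(x_i))=\kappa\,\Delta(\vec x)$ for all $\vec x$, with
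$\kappa$ the determinant of their coefficients. At $\vec x=\vec b$
the matrix $(Q_j(x_i))$ is diagonal, with determinant
$\prod_iQ'(b_i)=\epsilon\,\Delta(\vec b)^2$, where
$\epsilon=(-1)^{M(M-1)/2}$. Hence $\kappa=\epsilon\,\Delta(\vec b)$.
Since likewise $\prod_iP'(a_i)=\epsilon\,\Delta(\vec a)^2$, the
Jacobian is
\begin{equation}\label{eq:jacobian}
 \det\left(\frac{\partial u_i}{\partial b_j}\right)
 =\frac{\Delta(\vec b)}{\Delta(\vec a)}>0 .
\end{equation}

The numerator of (\ref{eq:jacobian}) cancels the denominator of
$D_{\bB}$, and comparing traces gives
$\sum_iu_i=\sum_i(b_i-a_i)$. Consequently
\begin{align}
 E\left[D_{\bB}(f_1,\ldots,f_M)\right]
 &=\frac{1}{\Delta(\vec a)}\int_\Omega\det\left(f_j(b_i)\right)
   \prod_{i=1}^Mre^{-r(b_i-a_i)}\,db_i \nonumber\\
 &=\frac{\prod_{i=1}^Mre^{ra_i}}{\Delta(\vec a)}\,
   \det\left(\int_{a_i}^{a_{i+1}}e^{-ry}f_j(y)\,dy\right).
\end{align}
The integrals converge absolutely because the $f_j$ are admissible
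and $a_1>0$. The second line holds because $\Omega$ is a product of
intervals and $b_i$ occurs only in row $i$. Now replace each row
$i$ by the sum of rows $i,\ldots,M$. This leaves the determinant
unchanged and turns every upper limit into $\infty$. Returning the
factor $re^{ra_i}$ to row $i$ makes its entries $K_rf_j(a_i)$, by
(\ref{eq:K_def}), and this is (\ref{eq:update}).
\end{IEEEproof}

\end{document}
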